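\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[parfill]{parskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{maina}{Theorem A}
\newtheorem*{mainb}{Theorem B}
\newtheorem*{mainc}{Theorem C}
\newtheorem*{maind}{Theorem D}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cp}{\smallfrown}

\title{Realisation and Splitting of Poincar\'e Duality Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

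\begin{document}

\begin{abstract}
Bleile, Bokor and Hillman extended Turaev's realisation and splitting theorems to Poincar\'e duality complexes of dimension $n$ with $(n-2)$-connected universal cover. We remove the connectivity hypothesis from the realisation theorem, by determining which triples $(B,\omega,\mu)$, with $B$ an arbitrary $(n-2)$-type, are fundamental triples. We prove the splitting theorem for $\lfloor n/2\rfloor$-connected universal covers and show that this bound is sharp. We also classify Poincar\'e duality complexes by data ending at the middle dimension, solving a problem of Baues and Bleile, and determine the virtually free groups which occur in the orientable highly connected case when $n$ is odd.
\end{abstract}

\maketitle

\section{Introduction}

A Poincar\'e duality complex of dimension $n$, or \emph{PD$^n$-complex}, is a homotopy theoretic model of a closed $n$-manifold. One would like to know which invariants determine such a complex, which values of these invariants occur, and when the complex is a connected sum.

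For $n=3$, Hendriks \cite{He} answered the first question and Turaev \cite{Tu} the other two. Turaev's criterion for realisation is that a certain map of modules be an isomorphism in the stable category of the group ring.

Baues and Bleile \cite{BB} answered the first question for all $n\ge3$. The oriented homotopy type of $X$ is determined by its \emph{fundamental triple} $(B,\omega,\mu)$, where $B=P_{n-2}X$ is the $(n-2)$-type, $\omega$ is the orientation character and $\mu\in H_n(B;\Z^\omega)$ is the image of the fundamental class.

Bleile and Bokor \cite{BlBo}, and subsequently Bleile, Bokor and Hillman \cite{BBH}, answered the other two questions when the universal cover is $(n-2)$-connected, that is, when $B=K(G,1)$. The realisation theorem of \cite{BBH} states that, for a finitely presentable group $G$ of type FP$_{n-1}$ with $H^i(G;\Z[G])=0$ for $1<i\le n-1$, Turaev's condition is necessary and sufficient. The splitting theorem states that such a complex is a connected sum whenever $G$ is a free product.

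For a general $(n-2)$-type, Turaev's condition is still necessary \cite{BlBo,BBH}, but it is not sufficient, as $(\mathbb{C}P^\infty,0,0)$ shows for $n=4$. In dimension 4, Pavlov \cite{Pa}, extending work of Hambleton and Kreck, realises certain modifications of a triple already known to be realisable. Our first result is a criterion for all triples.

\begin{maina}
Let $n\ge3$, let $B$ be any connected $(n-2)$-type with fundamental group $G$, and take $\omega\in H^1(B;\Z/2)$ and $\mu\in H_n(B;\Z^\omega)$.

Then $(B,\omega,\mu)$ is the fundamental triple of a PD$^n$-complex if and only if $G$ is finitely presentable and
\[
 -\cp\mu\colon H^j(B;M)\longrightarrow H_{n-j}(B;M^\omega)
\]
is injective for every $\Z[G]$-module $M$ and $2\le j\le n-1$.
\end{maina}

No higher finiteness condition is imposed on $B$, since the required finiteness follows from injectivity.

Our second result finds the exact range of the splitting theorem. Throughout, $k=\lfloor n/2\rfloor$. Note that $k<n-2$ for $n\ge5$.

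\begin{mainb}
Let $X$ be a PD$^n$-complex with $n\ge3$ and $k$-connected universal cover. Every decomposition $\pi_1(X)=G_1*G_2$ is induced by an oriented homotopy equivalence $X\simeq X_1\#X_2$, where $X_1$ and $X_2$ are PD$^n$-complexes with $k$-connected universal covers.

For each $n\ge4$ there is a closed smooth $n$-manifold, with $(k-1)$-connected universal cover and fundamental group a non-trivial free product, which is not homotopy equivalent to a connected sum of two non-simply connected PD$^n$-complexes.
\end{mainb}

The first part is a case of Theorem \ref{thm:split}, which has no hypothesis on the universal cover: every $(k+1)$-connected map from a PD$^n$-complex to a wedge comes from a connected sum. For $n=4$, the example is essentially that of Kreck, L\"uck and Teichner \cite{KLT}.

Baues and Bleile observed that the triple formed with $P_kX$ in place of $P_{n-2}X$ does not determine $X$, and posed the problem of enriching it so that it does \cite[\S3]{BB}. We use the \emph{normal triple} $(B,\xi,\rho)$. Here $(B,\xi)$ is the normal $k$-type, in the sense of Kreck \cite{Kr}, of the Spivak fibration, and $\rho\in\pi_n(B^\xi)$ is the image of the Spivak class in the homotopy of the Thom spectrum. Let $\mu\in H_n(B;\Z^\omega)$ be the homology class of $\rho$.

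\begin{mainc}
For $n\ge3$, two PD$^n$-complexes are orientedly homotopy equivalent if and only if their normal triples are isomorphic.

A normal triple $(B,\xi,\rho)$ arises from a PD$^n$-complex if and only if $\pi_1(B)$ is finitely presentable, $B$ is homotopy equivalent to a complex with finite $(n-k-1)$-skeleton, and $-\cp\mu$ is injective on $H^j(B;M)$ for every module $M$ and $n-k\le j\le k+1$.
\end{mainc}

Poincar\'e surgery (see \cite{Kl3}) describes which classes in $\pi_n(B^\xi)$ are represented by Poincar\'e duality complexes in high dimensions. Theorem C concerns the highly connected representatives, and its proof uses no surgery.

The condition in Theorem A can be checked one prime at a time, and this leads to an explicit answer for virtually free groups.

\begin{maind}
Let $n\ge3$ be odd. A finitely generated virtually free group is the fundamental group of an orientable PD$^n$-complex with $(n-2)$-connected universal cover if and only if every finite subgroup has cohomological period dividing $n+1$ and every subgroup of prime order has finite normaliser.
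\end{maind}

For $n=3$, necessity is due to Crisp \cite{Cr} and Hillman \cite{Hi}, and Hillman realised the indecomposable groups whose edge groups have order 2. Related restrictions for odd $n$ are in \cite{BBH}, where realisation is not pursued. Theorem D supplies a PD$^3$-complex with an edge group of order 6, the case left open in \cite{Hi}.

Section \ref{s:back} collects the facts we need about duality and local systems.

Section \ref{s:nec} formulates a realisation theorem covering both Theorem A and Theorem C, and proves necessity. Section \ref{s:suff} proves sufficiency.

Section \ref{s:uniq} shows that realisations are unique, completing the proof of Theorem C.

Sections \ref{s:sum} and \ref{s:vf} are devoted to Theorems B and D respectively.

\section{Background and Notation}\label{s:back}

\subsection{}
Spaces are connected and pointed, and have the homotopy type of $CW$-complexes. A map is \emph{$c$-connected} if its homotopy fibre is $(c-1)$-connected.

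Given a space $B$, put $G=\pi_1(B)$ and $\Lambda=\Z[G]$. Modules are left $\Lambda$-modules, and serve as local coefficients on $B$ and on all spaces over $B$. We write $M^\omega=\Z^\omega\otimes M$ and $M^\vee=\Hom_\Z(M,\mathbb{Q}/\Z)$.

A chain complex is \emph{perfect} if it is homotopy equivalent to a bounded complex of finitely generated projective modules. By \cite{W1}, a space $X$ is finitely dominated if and only if $\pi_1(X)$ is finitely presentable and $\bC(\widetilde X)$ is perfect.

A \emph{PD$^n$-complex} is a finitely dominated space $X$, with an orientation character $\omega_X$ and a class $[X]\in H_n(X;\Z^{\omega_X})$, such that cap product with $[X]$ is an isomorphism for all coefficients. For $n\ge3$ it is homotopy equivalent to an $n$-dimensional complex \cite{W2}.

Call $B$ \emph{$c$-finite} if there is a $c$-connected map from a finite complex to $B$ which induces an isomorphism of fundamental groups. Thus $B$ is $1$-finite when $G$ is finitely presentable. For $c\ge2$, it is $c$-finite when it is homotopy equivalent to a complex with finite $c$-skeleton. A finitely dominated space is $c$-finite for all $c$.

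For $\mu\in H_n(B;\Z^\omega)$, we denote cap product with $\mu$ by
\[
 \mu^j_M\colon H^j(B;M)\longrightarrow H_{n-j}(B;M^\omega).
\]

\begin{lem}\label{lem:sym}
Suppose that $B$ is $c$-finite, with $c\ge\max(2,j+1)$, and put $N=(M^\omega)^\vee$. Then $\mu^j_M$ is surjective (respectively, injective) if and only if $\mu^{n-j}_N$ is injective (respectively, surjective).
\end{lem}

\begin{proof}
Evaluation gives $H_{n-j}(B;M^\omega)^\vee\cong H^{n-j}(B;N)$. As the chain modules are finitely generated up to degree $j+1$, it also gives $H^j(B;M)^\vee\cong H_j(B;M^\vee)$. By commutativity of the cup product, these isomorphisms identify $(\mu^j_M)^\vee$ with $\pm\mu_N^{n-j}$. The functor $(-)^\vee$ is exact and faithful.
\end{proof}

\subsection{}
Let $R$ be either the Eilenberg--Mac\,Lane spectrum $H\Z$ or the sphere spectrum $\Sph$. A \emph{local system} on $B$ is a parametrised $R$-module spectrum over $B$. Equivalently, it is a module over the connective ring spectrum $R[\Omega B]$, which has $\pi_0=\Lambda$. A $\Lambda$-module is a local system with homotopy concentrated in degree 0.

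We write $R$ for the constant system and $\otimes$ for the fibrewise tensor product over $R$. The homotopy colimit and limit of $E$ are denoted by $C_\bullet(B;E)$ and $C^\bullet(B;E)$. Pull-backs are omitted from the notation.

A system $E$ is \emph{$c$-connective} if the homotopy modules $\pi_jE$ of its fibre vanish for $j<c$. A map of systems is \emph{$c$-connected} if its cofibre is $(c+1)$-connective.

For $f\colon V\to B$, let $f_!$ be the left adjoint of pull-back. The system $R[V]=f_!R$ has fibres $R\wedge(V_b)_+$, where $V_b$ is the homotopy fibre of $f$ over $b$. Let $T(V)$ be the cofibre of the augmentation $R[V]\to R$. If $f$ is $m$-connected, then $T(V)$ is $(m+1)$-connective. We have
\[
 C_\bullet(B;R[V]\otimes E)=C_\bullet(V;E),\quad \map(R[V],E)=C^\bullet(V;E),\quad \map(T(V),E)=C^\bullet(B,V;E).
\]

The \emph{chain complex} of $E$ is $\bC(E)=\Lambda\otimes_{R[\Omega B]}E$. We write $H_j(E;M)$ and $H^j(E;M)$ for its homology and cohomology, so that $H_j(R[V];M)=H_j(V;M)$.

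A system which is bounded below has a $CW$-structure, with cellular chain complex $\bC(E)$, and its first non-zero homotopy module is the first non-zero homology module of $\bC(E)$ (see \cite[Chapters III, IV]{EKMM}). Hence a map of such systems is an equivalence if it induces an isomorphism in homology with coefficients in $\Lambda$.

\subsection{}\label{ss:dual}
A \emph{twist} on $B$ is a local system $\xi$ with fibres equivalent to $R$, oriented at the base point. Then $\pi_0\xi=\Z^\omega$ for some $\omega$, and $\xi\otimes M=M^\omega$. For $R=H\Z$, a twist is just an orientation character. For $R=\Sph$, it is a stable spherical fibration, and $C_\bullet(B;\xi)$ is the Thom spectrum $B^\xi$.

An \emph{$R$-triple} $(B,\xi,\rho)$ consists of a space, a twist and a class $\rho\in\pi_nC_\bullet(B;\xi)$. We always write $\mu$ for the image of $\rho$ in $H_n(B;\Z^\omega)$.

Suppose that $B$ is finitely dominated. Then $R$ is a perfect $R[\Omega B]$-module, and so has a dual, the dualising spectrum of \cite{Kl2}. Tensoring the dual with $\Sigma^n\xi^{-1}$, we obtain a system $D$, bounded below, and a class $\gamma\in\pi_nC_\bullet(B;\xi\otimes D)$. For every $E$, the map
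\[
 -\cp\gamma\colon\Sigma^nC^\bullet(B;E)\longrightarrow C_\bullet(B;\xi\otimes D\otimes E)
\]
is an equivalence, and $\psi\mapsto\psi_*\gamma$ is a bijection $[D,E]\to\pi_nC_\bullet(B;\xi\otimes E)$. The complex $\bC(D)$ is the $n$-dual of $\bC(\widetilde B)$. In particular, it is perfect, $H^j(D;M)=0$ for $j>n$, and $H_{n-j}(D;M^\omega)\cong H^j(B;M)$.

Let $\varphi\colon D\to R$ be the map with $\varphi_*\gamma=\rho$. In homology it induces the maps $\mu^j_M$. If $B$ is a PD$^n$-complex with fundamental class $\mu$, then $\varphi$ is therefore an equivalence, and for every local system $E$,
\begin{equation}\label{eq:PD}
 -\cp\rho\colon\Sigma^nC^\bullet(B;E)\xrightarrow{\ \simeq\ }C_\bullet(B;\xi\otimes E).
\end{equation}

\subsection{}
To pass from local systems back to spaces, we use the fibrewise stabilisation which underlies the intersection theory of Klein and Williams \cite{KW}.

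Given a map of systems $A\to R$, let $W(A)\to B$ be the fibration whose fibre over $b$ is the homotopy fibre of $\Omega^\infty A_b\to\Omega^\infty R$ over $1$. Maps $V\to W(A)$ over $B$ correspond to maps $R[V]\to A$ over $R$.

For $m\ge2$, put $\ell=m+1$ if $R=H\Z$, and $\ell=2m-1$ if $R=\Sph$.

\begin{lem}\label{lem:W}
\textup{(i)} If $V\to B$ is $m$-connected, then the unit $V\to W(R[V])$ is $\ell$-connected.

\textup{(ii)} If $A\to R$ is $m$-connected, then $W(A)\to B$ is $m$-connected and the counit $R[W(A)]\to A$ is $(\ell+1)$-connected.
\end{lem}

\begin{proof}
Both statements may be checked on a fibre, in which we choose a base point.

For an $(m-1)$-connected space $F$, the map $F\to\Omega^\infty(R\wedge F)$ is $\ell$-connected, by the theorem of Hurewicz or of Freudenthal. This is (i).

In (ii), we have $A_b\simeq R\oplus K$ with $K$ $m$-connective, and $W(A)_b\simeq\Omega^\infty K$. The counit is the sum of the identity of $R$ and the evaluation $R\wedge\Omega^\infty K\to K$. The composite $\Omega^\infty K\to\Omega^\infty(R\wedge\Omega^\infty K)\to\Omega^\infty K$ is the identity, and its first map is $\ell$-connected. So its second map is $(\ell+1)$-connected.
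\end{proof}

\section{Formulation and Necessity of the Realisation Condition}\label{s:nec}

Fix $n\ge3$. Call $m$ \emph{admissible} if either
\[
 R=H\Z\ \text{ and }\ m=n-1,\qquad\text{or}\qquad R=\Sph\ \text{ and }\ n/2<m<n.
\]
Put $a=n-m$. In both cases $1\le a<m$, $n\le2m-1$ and $n\le\ell$.

\begin{dfn}
An \emph{$m$-realisation} of the $R$-triple $(B,\xi,\rho)$ comprises a PD$^n$-complex $X$, an $m$-connected map $f\colon X\to B$ with $\omega_X=f^*\omega$, and a class $\rho_X\in\pi_nC_\bullet(X;\xi)$, with homology class $[X]$, such that $f_*\rho_X=\rho$.
\end{dfn}

\begin{thm}\label{thm:real}
Let $m$ be admissible. The $R$-triple $(B,\xi,\rho)$ has an $m$-realisation if and only if
\begin{itemize}
\item[(a)] $B$ is $a$-finite, and
\item[(b)] $\mu^j_M$ is injective for every module $M$ and $a<j\le m$.
\end{itemize}
\end{thm}

An $(n-1)$-connected map from $X$ to an $(n-2)$-type is the same thing as a Postnikov section of $X$. So Theorem A is the case $R=H\Z$ of Theorem \ref{thm:real}.

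\begin{proof}[Proof of necessity]
Let $f\colon X\to B$ be an $m$-realisation. As $X$ is $m$-finite, so is $B$. The map $\mu^j_M$ factors as
\[
 H^j(B;M)\xrightarrow{\ f^*\ }H^j(X;M)\xrightarrow{\ \cp[X]\ }H_{n-j}(X;M^\omega)\xrightarrow{\ f_*\ }H_{n-j}(B;M^\omega).
\]
Here $f^*$ is injective for $j\le m$, and $f_*$ is bijective for $n-j<m$, that is, for $j>a$.
\end{proof}

\section{Sufficiency of the Realisation Condition}\label{s:suff}

Let $(B,\xi,\rho)$ satisfy (a) and (b). We first replace $B$ by a finite complex. We then split the cofibre of $\varphi\colon D\to R$ into a low and a high part, and obtain $X$ from the fibre of the map from $R$ to the high part.

\subsection{}
The first lemma is a variant of Brown's finiteness criterion \cite{Br1}.

\begin{lem}\label{lem:fin}
$B$ is $m$-finite.
\end{lem}

\begin{proof}
Let $a<j\le m$, and let $Y\to B$ be a $(j-1)$-connected map from a finite complex which is bijective on fundamental groups. Put $M=\pi_j(B,Y)\cong H_j(B,Y;\Lambda)$. By induction on $j$, it is enough to show that $M$ is finitely generated, for then attaching finitely many $j$-cells to $Y$ makes the map $j$-connected.

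Let $u\in H^j(B,Y;M)=\Hom_\Lambda(M,M)$ be the identity, and $\bar u$ its image in $H^j(B;M)$.

The colimit of the modules $M/N$, for $N$ finitely generated, is zero. Homology commutes with filtered colimits, so $\bar u\cp\mu$ vanishes in $H_{n-j}(B;(M/N)^\omega)$ for some such $N$. By (b), $\bar u$ vanishes in $H^j(B;M/N)$. Hence the image of $u$ in $H^j(B,Y;M/N)$ is the coboundary of a class in $H^{j-1}(Y;M/N)$.

As $Y$ is finite, a cocycle representing this class takes values in $N'/N$ for some finitely generated $N'$. Then $u$ vanishes in $H^j(B,Y;M/N')=\Hom_\Lambda(M,M/N')$, so that $M=N'$.
\end{proof}

We may now assume that the skeleton $B^{[m]}$ is finite. By Lemma \ref{lem:sym}, condition (b) implies
\begin{itemize}
\item[(b$'$)] $\mu^i_M$ is surjective for every module $M$ and $a\le i<m$.
\end{itemize}
For a finite complex, the same lemma shows that (b) and (b$'$) are equivalent.

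\begin{lem}\label{lem:finB}
There are a finite subcomplex $B'\supseteq B^{[m]}$ of $B$ and a lift $\rho'\in\pi_nC_\bullet(B';\xi)$ of $\rho$, such that $(B',\xi,\rho')$ satisfies \textup{(b)} and \textup{(b$'$)}.
\end{lem}

\begin{proof}
The class $\rho$ lifts to some finite subcomplex containing $B^{[m]}$. We fix such a lift and push it forward to larger subcomplexes $B'$.

Below degree $m$, the spaces $B'$ and $B$ have the same homology and cohomology. So (b$'$) holds in $B'$ for $a<i<m$, and only $i=a$ remains.

Let $M_0$ be the cokernel of the dual of $d_m\colon C_m(\widetilde B)\to C_{m-1}(\widetilde B)$, regarded as a left module. Then $H_m(B^{[m]};M)\cong\Hom_\Lambda(M_0,M)$, naturally in $M$. Let $u\in H_m(B^{[m]};M_0)$ correspond to the identity.

By (b$'$), the image of $u$ in $H_m(B;M_0)$ is $x\cp\mu$ for some $x\in H^a(B;M_0^\omega)$. The corresponding equation already holds in some finite $B'$. Every class in $H_m(B';M)$ comes from $B^{[m]}$, and so is the image of $u$ under a change of coefficients $M_0\to M$. Hence it is a cap product with the homology class of $\rho'$.
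\end{proof}

Since $B'\to B$ is $m$-connected, an $m$-realisation of $(B',\xi,\rho')$ yields one of $(B,\xi,\rho)$. For the rest of this section we therefore assume that $B$ is finite.

\subsection{}
Take $D$, $\gamma$ and $\varphi$ as in \S\ref{ss:dual}, and let $Q$ be the cofibre of $\varphi$. Its chain complex is perfect, and there are exact sequences
\[
 0\longrightarrow\coker\mu_M^{n-j}\longrightarrow H_j(Q;M^\omega)\longrightarrow\ker\mu_M^{n-j+1}\longrightarrow0.
\]
By (b) and (b$'$),
\begin{equation}\label{eq:gap}
 H_j(Q;M)=0\qquad\text{for all $M$ and $a<j\le m$.}
\end{equation}

\begin{lem}\label{lem:gap}
There is a cofibre sequence $Q_-\to Q\to Q_+$ of systems which are bounded below and have perfect chain complexes, such that $Q_+$ is $(m+1)$-connective and $H_j(Q_-;M)=0=H^j(Q_-;M)$ for all $M$ and $j>a$.
\end{lem}

\begin{proof}
Since $\bC(Q)$ is perfect, $H^{a+1}(Q;M)^\vee\cong H_{a+1}(Q;M^\vee)$. This vanishes by \eqref{eq:gap}, as $a+1\le m$.

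Give $Q$ a $CW$-structure with cellular chain complex $\bQ$, and put
\[
 Z=\bQ_{a+1}/d\bQ_{a+2}=\pi_{a+1}(Q/Q^{[a]}).
\]
The projection $\bQ_{a+1}\to Z$ is a cocycle, and hence a coboundary. So $d\colon Z\to\bQ_a$ is a split injection, and $Z$ is projective. After adding infinitely many cancelling pairs of cells of dimensions $a$ and $a+1$, we may assume that $Z$ is free.

Attach $(a+1)$-cells to $Q^{[a]}$ along a basis of $Z$ to obtain $Q_-\to Q$, and let $Q_+$ be the cofibre. Then $\bQ$ is the direct sum of
\[
 \bC(Q_-)=(Z\to\bQ_a\to\bQ_{a-1}\to\cdots)\quad\text{and}\quad(\cdots\to\bQ_{a+3}\to\bQ_{a+2}\to d\bQ_{a+2})\simeq\bC(Q_+).
\]
Both summands are perfect. The first has no homology or cohomology above degree $a$, since $Z\to\bQ_a$ splits. The second has no homology in degrees $\le a+1$, and has the homology of $Q$ in higher degrees. So $Q_+$ is $(m+1)$-connective by \eqref{eq:gap}.
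\end{proof}

Let $A$ be the fibre of the composite $R\to Q\to Q_+$. Then $A\to R$ is $m$-connected, and $\varphi$ lifts to a map $\psi$ fitting into a cofibre sequence
\begin{equation}\label{eq:psi}
 D\xrightarrow{\ \psi\ }A\longrightarrow Q_-.
\end{equation}
Consequently $\bC(A)$ is perfect, and $H^j(A;M)=0$ for all $M$ and $j>n$.

\subsection{}
The next step is a truncation argument in the manner of Wall \cite{W1} and Klein \cite{Kl1}.

\begin{lem}\label{lem:space}
There is an $m$-connected map $f\colon X\to B$, with $X$ finitely dominated, such that $R[X]\simeq A$ over $R$.
\end{lem}

\begin{proof}
Put $W=W(A)$. By Lemma \ref{lem:W}, $W\to B$ is $m$-connected and, as $n\le\ell$, the counit $R[W]\to A$ is $(n+1)$-connected.

Let $Y$ be an $(n-1)$-skeleton of $W$, and let $N$ be the cofibre of $R[Y]\to A$. Since $n\ge3$, we have $\pi_1(Y)=G$. The system $N$ is $n$-connective, and
\[
 \pi_nN\cong H_n(W,Y;\Lambda)\cong\pi_n(W,Y).
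\]
Moreover, $H^j(N;M)=0$ for all $M$ and $j>n$. Hence $\bC(N)$ is homotopy equivalent to the module $\pi_nN$ in degree $n$, and this module is projective. Replacing $Y$ by its wedge with infinitely many $(n-1)$-spheres, mapped trivially to $W$, we may assume that it is free.

Attach $n$-cells to $Y$ along a basis of $\pi_n(W,Y)$. We obtain an $(n-1)$-connected map $X\to W$ for which $R[X]\to A$ is a homology isomorphism, and hence an equivalence.

The composite $f\colon X\to B$ is $m$-connected, since $m\le n-1$. As $G$ is finitely presentable and $\bC(A)$ is perfect, $X$ is finitely dominated.
\end{proof}

Put $\rho_X=\psi_*\gamma\in\pi_nC_\bullet(B;\xi\otimes A)=\pi_nC_\bullet(X;\xi)$, and let $[X]$ be its homology class. Then $f_*\rho_X=\varphi_*\gamma=\rho$.

\begin{prop}
$(X,f^*\omega,[X])$ is a PD$^n$-complex.
\end{prop}

\begin{proof}
For $x\in H^j(B;M)$, naturality of the cap product gives
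\[
 f^*x\cp[X]=\psi_*(x\cp\gamma).
\]
Suppose that $j<m$. Then $f^*$ is bijective, and so is $-\cp\gamma$. Since $n-j>a$, the sequence \eqref{eq:psi} and Lemma \ref{lem:gap} show that $\psi_*\colon H_{n-j}(D;M^\omega)\to H_{n-j}(X;M^\omega)$ is bijective. So $-\cp[X]$ is bijective on $H^j(X;M)$ for all $M$.

If $j\ge m$, then $n-j\le a<m$, and bijectivity follows from the first case by Lemma \ref{lem:sym}.
\end{proof}

Theorem \ref{thm:real}, and with it Theorem A, is now proved.

\section{Uniqueness of Realisations}\label{s:uniq}

For $R=H\Z$, the following result is the classification theorem of \cite{BB}.

\begin{thm}\label{thm:uniq}
Let $m$ be admissible, and let $(X,f,\rho_X)$ and $(X',f',\rho_{X'})$ be $m$-realisations of the same $R$-triple. There is a homotopy equivalence $h\colon X\to X'$ over $B$ with $h_*\rho_X=\rho_{X'}$.
\end{thm}

\begin{proof}
The square
\[
 \begin{array}{ccc}
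 C_\bullet(B;\xi\otimes R[X]\otimes R[X'])&\longrightarrow&C_\bullet(X';\xi)\\
 \downarrow&&\downarrow\\
 C_\bullet(X;\xi)&\longrightarrow&C_\bullet(B;\xi)
 \end{array}
\]
has total cofibre $C_\bullet(B;\xi\otimes T(X)\otimes T(X'))$, which is $(2m+2)$-connective. So the map from its upper left corner to the homotopy pull-back is $2m$-connected. As $n\le2m$, there is a class $\sigma$ in $\pi_n$ of this corner which maps to both $\rho_X$ and $\rho_{X'}$.

The corner is $C_\bullet(X;\xi\otimes R[X'])$. By \eqref{eq:PD}, $\sigma=s\cp\rho_X$ for some
\[
 s\in\pi_0C^\bullet(X;R[X'])=[R[X],R[X']].
\]
Write $\epsilon$ for the augmentation of $R[X']$. The two images of $\sigma$ are $(\epsilon s)\cp\rho_X$ and $s_*\rho_X$, so
\[
 (\epsilon s)\cp\rho_X=\rho_X\qquad\text{and}\qquad s_*\rho_X=\rho_{X'}.
\]
By \eqref{eq:PD} again, $\epsilon s=1$ in $\pi_0C^\bullet(X;R)$. Thus $s$ is a map over $R$, and corresponds to a map $X\to W(R[X'])$ over $B$.

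The unit $X'\to W(R[X'])$ is $n$-connected by Lemma \ref{lem:W}, and $X$ is $n$-dimensional. So there is a map $h\colon X\to X'$ over $B$ inducing $s$, and $h_*\rho_X=\rho_{X'}$.

Being a map over $B$, $h$ is bijective on fundamental groups, and on homology and cohomology in degrees below $m$. For $j\ge m$ we have $n-j<m$, and the identity $h_*(h^*x\cp[X])=x\cp[X']$ shows that $h_*$ is bijective in degree $j$. Whitehead's theorem completes the proof.
\end{proof}

Let $\mathcal B$ be the classifying space for stable spherical fibrations.

\begin{dfn}
A \emph{normal triple} is an $\Sph$-triple $(B,\xi,\rho)$ for which the classifying map $B\to\mathcal B$ of $\xi$ is injective on $\pi_{k+1}$ and bijective on all higher homotopy groups. An \emph{isomorphism} of normal triples is a homotopy equivalence, covered by an equivalence of twists, which preserves $\rho$.
\end{dfn}

A PD$^n$-complex $X$ has a twist $\nu$ and a class $\rho_X\in\pi_n(X^\nu)$ with homology class $[X]$, and the pair $(\nu,\rho_X)$ is unique up to isomorphism \cite{Sp,W2,Kl2}. The Moore--Postnikov factorisation $X\to B\to\mathcal B$ of $\nu$, with $X\to B$ $(k+1)$-connected, defines the normal triple of $X$. Note that $P_kB=P_kX$.

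\begin{proof}[Proof of Theorem C]
By the uniqueness of $(\nu,\rho_X)$ and of the Moore--Postnikov factorisation, $X$ has normal triple isomorphic to $(B,\xi,\rho)$ if and only if it underlies a $(k+1)$-realisation of that triple. Apply Theorems \ref{thm:uniq} and \ref{thm:real} with $R=\Sph$ and $m=k+1$.
\end{proof}

The bound $m>n/2$ cannot be lowered in Theorem \ref{thm:uniq}, as both $S^n$ and $S^k\times S^{n-k}$ are $k$-realisations of the zero class over a point.

\section{Decomposition as Connected Sum}\label{s:sum}

\subsection{}
We use Wall's connected sum \cite{W2}. The pinch map $X_1\#X_2\to X_1\vee X_2$ is $(n-1)$-connected, because its target is obtained from its source by attaching an $n$-cell. It sends the fundamental class to $[X_1]+[X_2]$. The next theorem is a converse.

\begin{thm}\label{thm:split}
Let $X$ be a PD$^n$-complex with $n\ge3$, and let $g\colon X\to B_1\vee B_2$ be $(k+1)$-connected. Then there are PD$^n$-complexes $X_i$, $(k+1)$-connected maps $g_i\colon X_i\to B_i$, and an oriented homotopy equivalence $X\simeq X_1\#X_2$, under which $g$ is homotopic to the pinch map followed by $g_1\vee g_2$.
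\end{thm}

Put $B=B_1\vee B_2$, with inclusions $\iota_i\colon B_i\to B$, and write $G_i=\pi_1(B_i)$ and $\Lambda_i=\Z[G_i]$. The class $\mu=g_*[X]$ is a sum $\mu_1+\mu_2$, with $\mu_i\in H_n(B_i;\Z^\omega)$. Any $\Lambda_i$-module becomes a $\Lambda$-module through the retraction $G\to G_i$.

The main point is that the connectivity of $g$ can be raised.

\begin{prop}\label{prop:raise}
Suppose that $g\colon X\to B_1\vee B_2$ is $m$-connected, with $n/2<m\le n-2$. Then there are $m$-connected maps $B_i'\to B_i$ and an $(m+1)$-connected lift $g'\colon X\to B_1'\vee B_2'$ of $g$.
\end{prop}

\begin{proof}
We form $T$ and $W$ with $R=\Sph$, and write $T_i$ in place of $T$ over the base $B_i$. For pointed spaces $V_i$ over $B_i$,
\begin{equation}\label{eq:wedge}
 T(V_1\vee V_2)=\iota_{1!}T_1(V_1)\oplus\iota_{2!}T_2(V_2).
\end{equation}

Fix cycles representing $[X]$, $\mu_1$ and $\mu_2$, and a homology between $g_*[X]$ and $\mu_1+\mu_2$. For a local system $E$ of $H\Z$-modules on $B$, put
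\[
 \Phi(E)=\pi_0\fib\big(-\cp\mu\colon C^\bullet(B,*;E)\longrightarrow\Sigma^{-n}C_\bullet(B;E^\omega)\big).
\]
Define $\Phi_i$ in the same way from $B_i$ and $\mu_i$. Let $E_*$ denote the fibre of $E$ at the base point.

\textbf{Step 1.} \emph{If $E$ is $(m+1)$-connective, then $\Phi(E)\cong\pi_0C^\bullet(B,X;E)=[T(X),E]$. The isomorphism is natural and commutes with the maps to $\pi_0C^\bullet(B,*;E)$.}

The map defining $\Phi(E)$ is the restriction to $C^\bullet(X,*;E)$, whose fibre is $C^\bullet(B,X;E)$, followed by
\[
 C^\bullet(X,*;E)\longrightarrow C^\bullet(X;E)\simeq\Sigma^{-n}C_\bullet(X;E^\omega)\longrightarrow\Sigma^{-n}C_\bullet(B;E^\omega).
\]
The equivalence is \eqref{eq:PD} for $R=H\Z$. The first arrow has cofibre $E_*$, which is $(m+1)$-connective, and the last has $(2m+2-n)$-connective cofibre. Both cofibres are $3$-connective, so the composite has $2$-connective fibre. The claim follows.

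\textbf{Step 2.} \emph{We split the module $\Pi=\pi_{m+1}T(X)=H_{m+1}(B,X;\Lambda)$.}

We have $C^\bullet(B,*;E)=C^\bullet(B_1,*;E)\oplus C^\bullet(B_2,*;E)$. On the $i$th summand, $-\cp\mu$ is $-\cp\mu_i$ followed by $\iota_{i*}$. This gives a natural map
\begin{equation}\label{eq:Phi}
 \Phi_1(E)\oplus\Phi_2(E)\longrightarrow\Phi(E).
\end{equation}
By the Mayer--Vietoris sequence, it is induced by a map of spectra with cofibre $\Sigma^{-n}E_*$.

For $E=\Sigma^{m+1}M$, this cofibre is concentrated in degree $m+1-n<0$, so \eqref{eq:Phi} is bijective. Combining this with Step 1,
\[
 \Hom_\Lambda(\Pi,M)\cong\Phi_1(\Sigma^{m+1}M)\oplus\Phi_2(\Sigma^{m+1}M),
\]
naturally in the $\Lambda$-module $M$.

Apply this to $\Lambda_i$-modules, using the retraction $G\to G_i$. It shows that $M\mapsto\Phi_i(\Sigma^{m+1}M)$ is a direct summand of the functor $\Hom_{\Lambda_i}(\Lambda_i\otimes_\Lambda\Pi,-)$. Hence it is represented by a $\Lambda_i$-module $\Pi_i$, with a universal element $u_i\in\Phi_i(E_i)$, where $E_i=\Sigma^{m+1}\Pi_i$. By Yoneda's lemma, $u_1$ and $u_2$ determine an isomorphism
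\begin{equation}\label{eq:Pi}
 \Pi\cong(\Lambda\otimes_{\Lambda_1}\Pi_1)\oplus(\Lambda\otimes_{\Lambda_2}\Pi_2).
\end{equation}

Now take $E=\iota_{1!}E_1\oplus\iota_{2!}E_2$. This is $(m+1)$-connective, and $\pi_{m+1}E$ is the right-hand side of \eqref{eq:Pi}. Push $u_i$ forward along the unit $E_i\to\iota_i^*E$, and apply \eqref{eq:Phi} and Step 1. We obtain a map
\[
 u\colon T(X)\longrightarrow E.
\]
By naturality with respect to $E\to\Sigma^{m+1}\pi_{m+1}E$, it induces the isomorphism \eqref{eq:Pi} on $\pi_{m+1}$.

Let $\kappa_i\colon T_i(*)\to E_i$ be the image of $u_i$ in $\pi_0C^\bullet(B_i,*;E_i)$. In terms of \eqref{eq:wedge}, the composite $\kappa\colon T(*)\to T(X)\to E$ is $\iota_{1!}\kappa_1\oplus\iota_{2!}\kappa_2$.

\textbf{Step 3.} \emph{We construct the lift.}

Let $A_i$ be the fibre of $\Sph\to T_i(*)\xrightarrow{\kappa_i}E_i$, and put $B_i'=W(A_i)$. This is a pointed fibration over $B_i$ with fibre $K(\Pi_i,m)$. By Lemma \ref{lem:W}(ii), $\kappa_i$ factors through a $(2m+1)$-connected map $T_i(B_i')\to E_i$.

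Put $B'=B_1'\vee B_2'$, so that $B'\to B$ is $m$-connected. By \eqref{eq:wedge}, $\kappa$ factors through a $(2m+1)$-connected map $v\colon T(B')\to E$.

Let $A$ be the fibre of $\Sph\to T(*)\xrightarrow{\kappa}E$. Then $u$ and $v$ induce maps $\Sph[X]\to A$ and $\Sph[B']\to A$ over $\Sph$, and the second is $2m$-connected. Their adjoints are maps
\[
 X\longrightarrow W(A)\longleftarrow B'
\]
over $B$. The second factors as $B'\to W(\Sph[B'])\to W(A)$, and so is $(2m-1)$-connected by Lemma \ref{lem:W}(i). As $n\le2m-1$, the first lifts to a map $g'\colon X\to B'$ over $B$, and $v\circ T(g')\simeq u$.

\textbf{Step 4.} \emph{The map $g'$ is $(m+1)$-connected.}

It is bijective on fundamental groups. With coefficients in $\Lambda$, both $H_j(B,X)$ and $H_j(B,B')$ vanish for $j\le m$. The map $H_{m+1}(B,X)\to H_{m+1}(B,B')$ is bijective, because $u$ and $v$ are bijective on $\pi_{m+1}$.

In the Serre spectral sequence, the only contributions to $H_{m+2}(B_i,B_i';\Lambda_i)$ come from $H_1(\widetilde B_i;\Pi_i)$ and $H_{m+1}(K(\Pi_i,m);\Z)$. Both vanish, so $H_{m+2}(B,B')=0$.

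The exact sequence of the triple gives $H_j(B',X)=0$ for $j\le m+1$, and the relative Hurewicz theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
By repeated use of Proposition \ref{prop:raise}, we may assume that $g$ is $(n-1)$-connected. Then $X$ is an $(n-1)$-realisation of the $H\Z$-triple $(B,\omega,\mu)$, which therefore satisfies (a) and (b).

Each $G_i$ is a retract of $G$, and so is finitely presentable. Let $M$ be a $\Lambda_i$-module and $2\le j\le n-1$. Then $H^j(B_i;M)$ is a summand of $H^j(B;M)$, on which $x\cp\mu=\iota_{i*}(x\cp\mu_i)$. So $(B_i,\omega,\mu_i)$ satisfies (b), and has an $(n-1)$-realisation $g_i\colon X_i\to B_i$ by Theorem \ref{thm:real}.

The composite $X_1\#X_2\to X_1\vee X_2\to B$ is a second $(n-1)$-realisation of $(B,\omega,\mu)$, and Theorem \ref{thm:uniq} completes the proof.
\end{proof}

If $\widetilde X$ is $k$-connected and $\pi_1(X)=G_1*G_2$, then the classifying map $X\to K(G_1,1)\vee K(G_2,1)$ is $(k+1)$-connected. So Theorem \ref{thm:split} gives the first part of Theorem B.

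\subsection{}
We turn to the second part of Theorem B. In each example the fundamental group is a free product of two non-trivial, freely indecomposable groups, neither of them infinite cyclic. By the Kurosh theorem, the factors in any non-trivial free decomposition are isomorphic to these two.

For $n=2k+1\ge5$, take
\[
 X=(\mathbb{R}P^{k+1}\#\mathbb{R}P^{k+1})\times S^k.
\]
Then $\pi_1(X)=\Z/2*\Z/2$ and $\widetilde X\simeq S^k\times S^k$.

Suppose that $X\simeq X_1\#X_2$ with neither summand simply connected. The pinch map shows that $H_k(\widetilde X)$ is a sum of modules induced from finite subgroups. As an abelian group, such a module is zero or infinitely generated. But $H_k(\widetilde X)\cong\Z^2$.

\subsection{}
For $n=2k\ge4$ we use the Euler characteristic, following the idea of \cite{KLT}. For $p=2,3$, put
\[
 G_p=\begin{cases}\Z/p\times\Z/p&\text{if }k=2,\\ \Z/p\times\Z&\text{if }k\ge3,\end{cases}
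 \qquad e=\sum_{j=0}^k(-1)^{k-j}\dim H^j(G_p;\F_p).
\]
For both primes, $e=2$ if $k=2$, and $e=1$ if $k\ge3$.

The next lemma rests on the failure of additivity for numbers of relations in free products, found in \cite{HLM} (see also \cite{GL}).

\begin{lem}\label{lem:Y}
There is a finite $k$-complex $Y$, with fundamental group $G_2*G_3$ and $(k-1)$-connected universal cover, such that $(-1)^k\chi(Y)=2e-(-1)^k-1$.
\end{lem}

\begin{proof}
For $k=2$, take the complex of the presentation
\[
 \langle s_2,t_2,s_3,t_3\mid s_p^p=1,\ s_pt_ps_p^{-1}=t_p^{p+1}\ (p=2,3),\ t_2^2=t_3^3\rangle.
\]
The relations give $t_2^8=1$ and $t_3^{63}=1$. So the order of $t_2^2=t_3^3$ divides both $4$ and $21$, and this element is trivial. Hence the group is $G_2*G_3$, and $\chi(Y)=2$.

For $k\ge3$, let $K_p$ be the product of an infinite lens space and a circle, with the usual cells, and let $s,t$ generate the two factors of $G_p$. The module $\pi_{k-1}(K_p^{[k-1]})$ is generated by the attaching maps $x_p,y_p$ of the two $k$-cells. With suitable orientations, the $(k+1)$-cells give the relations
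\[
 \delta'x_p=0,\qquad(t-1)x_p+\delta y_p=0,
\]
where $\{\delta,\delta'\}=\{s-1,\ 1+s+\dots+s^{p-1}\}$.

Put $z_p=x_p-(\delta+\delta')y_p$, and note that $\delta\delta'=0$. Modulo the submodule generated by $z_p$, the first relation gives $\delta'^2y_p=0$, and the second, multiplied by $\delta$, gives $t\delta^2y_p=0$. As $p$ lies in the ideal $(\delta,\delta')$, we obtain $p^2y_p=0$ modulo $z_p$.

Since $4$ and $9$ are coprime, $\pi_{k-1}(K_2^{[k-1]}\vee K_3^{[k-1]})$ is generated by $z_2$, $z_3$ and $y_2+y_3$. Attach three $k$-cells along these classes to obtain $Y$. It has one $k$-cell fewer than $K_2^{[k]}\vee K_3^{[k]}$, and $(-1)^k\chi(K_p^{[k]})=e$.
\end{proof}

Let $X$ be the boundary of a smooth regular neighbourhood in $\mathbb{R}^{2k+1}$ of a $k$-dimensional polyhedron homotopy equivalent to $Y$. The map $X\to Y$ is $k$-connected. So $X$ is an orientable manifold with fundamental group $G_2*G_3$ and $(k-1)$-connected universal cover. Its fundamental class maps to zero in $H_n(G_2*G_3;\Z)$, and $\chi(X)=2\chi(Y)$.

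Suppose that $X\simeq X_2\#X_3$ with $\pi_1(X_p)\cong G_p$. Then $\widetilde X_p$ is $(k-1)$-connected, and $[X_p]$ maps to zero in $H_n(G_p;\Z)$.

Hence $H^j(G_p;\F_p)\to H^j(X_p;\F_p)$ is bijective for $j<k$. For $j=k$ it is injective, with image isotropic for the cup product, so that $\dim H^k(X_p;\F_p)\ge2\dim H^k(G_p;\F_p)$. By duality, $(-1)^k\chi(X_p)\ge2e$. Therefore
\[
 (-1)^k\chi(X)=(-1)^k\big(\chi(X_2)+\chi(X_3)-2\big)\ge4e-2(-1)^k.
\]
This contradicts Lemma \ref{lem:Y}, and Theorem B follows.

\section{Virtually Free Fundamental Groups}\label{s:vf}

Let $n\ge3$ be odd, and let $G$ be finitely generated and virtually free. We write $\widehat H^*$ for Tate--Farrell cohomology, and a subscript $(p)$ for the $p$-primary part.

\begin{proof}[Proof of Theorem D]
\emph{Sufficiency.} For a prime $p$, let $N_{p,1},\dots,N_{p,r}$ be the normalisers of representatives of the conjugacy classes of subgroups of order $p$. These are finite groups of period dividing $n+1$.

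The hypothesis on periods implies that $G$ has no subgroup $\Z/p\times\Z/p$. By Brown's theorem \cite[X.7.4]{Br2}, restriction is therefore an isomorphism
\[
 \widehat H^j(G;M)_{(p)}\cong\bigoplus_i\widehat H^j(N_{p,i};M)_{(p)}
\]
for every module $M$. As $G$ is virtually free, $H^j(G;M)\to\widehat H^j(G;M)$ is bijective for $j\ge2$ and surjective for $j=1$, and the target is a torsion group \cite[X.3]{Br2}.

Thus $H^j(G;M)\to\bigoplus_iH^j(N_{p,i};M)_{(p)}$ is surjective for $j\ge1$, and injective on the $p$-primary part for $j\ge2$. Applying surjectivity to $M^\vee$ and dualising, we see that
\[
 \bigoplus_iH_j(N_{p,i};M)_{(p)}\longrightarrow H_j(G;M)
\]
is injective for $j\ge1$.

Choose a generator $\nu_{p,i}$ of the cyclic group $H_n(N_{p,i};\Z)_{(p)}$. By periodicity \cite[VI.9]{Br2}, cap product with $\nu_{p,i}$ is an isomorphism $H^j(N_{p,i};M)_{(p)}\to H_{n-j}(N_{p,i};M)_{(p)}$ for $0<j<n$. Let $\mu\in H_n(G;\Z)$ be the sum of the images of the finitely many $\nu_{p,i}$, over all $p$ and $i$.

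For $2\le j\le n-1$, the restriction of $-\cp\mu$ to $H^j(G;M)_{(p)}$ is the composite
\[
 H^j(G;M)_{(p)}\longrightarrow\bigoplus_iH^j(N_{p,i};M)_{(p)}\longrightarrow\bigoplus_iH_{n-j}(N_{p,i};M)_{(p)}\longrightarrow H_{n-j}(G;M)
\]
of three injections. So $(K(G,1),0,\mu)$ is realised, by Theorem A.

\emph{Necessity.} We adapt Crisp's argument \cite{Cr}. Let $X$ realise $G$. If $G$ is finite, then $\widetilde X\simeq S^n$ and $G$ acts trivially on its homology, so $G$ has period dividing $n+1$.

Suppose that $G$ is infinite. Let $\mathcal E$ be its space of ends, and let $L(\mathcal E)$ be the module of locally constant integer valued functions on $\mathcal E$. The only reduced homology of $\widetilde X$ is
\[
 \Pi=H_{n-1}(\widetilde X)\cong H^1(G;\Lambda)\cong L(\mathcal E)/\Z.
\]
A finite subgroup $F$ acts freely on the finite dimensional complex $\widetilde X$, so
\begin{equation}\label{eq:tate}
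 \widehat H^j(F;\Pi)\cong\widehat H^{j-n}(F;\Z)\qquad\text{for all }j.
\end{equation}

Let $U$ be a subgroup of prime order $p$. The kernel of the surjection $L(\mathcal E)\to L(\mathcal E^U)$ is a filtered union of induced $U$-modules, so $\widehat H^*(U;L(\mathcal E))\cong\widehat H^*(U;L(\mathcal E^U))$.

As $n$ is odd, $\widehat H^0(U;\Pi)=0$ by \eqref{eq:tate}. Hence $L(\mathcal E^U)/p$ consists of constants, and $U$ fixes at most one end. If it fixed exactly one, then $\widehat H^*(U;\Pi)$ would vanish, contrary to \eqref{eq:tate}. So $U$ fixes no end.

If the normaliser of $U$ were infinite, then $U$ would commute with an element $t$ of infinite order, and would fix the end $\lim t^i$. So the normaliser is finite.

Finally, every finite subgroup $F$ acts freely on $\mathcal E$, so that $L(\mathcal E)$ is an induced $F$-module. Then $\widehat H^{n+1}(F;\Z)\cong\widehat H^n(F;\Pi)\cong\Z/|F|$, and $F$ has period dividing $n+1$ by \cite[VI.9.1]{Br2}.
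\end{proof}

\begin{cor}
Let $\Delta$ be the dihedral group of order $10$. The freely indecomposable group
\[
 SL(2,3)*_{\Z/6}(\Z/3\times\Delta)
\]
is the fundamental group of an orientable PD$^3$-complex.
\end{cor}

\begin{proof}
The group is indecomposable because it is generated by two finite subgroups with non-trivial intersection. Both vertex groups have period 4. It remains to see that each subgroup of prime order has a finite fixed set in the Bass--Serre tree, for then its normaliser is finite.

A subgroup of order 5 fixes no edge. In $\Z/3\times\Delta$, the edge group is the normaliser of its subgroup of order 2. So an involution fixing a vertex of this type fixes exactly one edge there, and its fixed tree lies in the star of a vertex of the other type. In $SL(2,3)$, the edge group is the normaliser of its subgroup of order 3, and the same argument applies to subgroups of order 3.
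\end{proof}

The published version of \cite{Hi} leaves open whether an edge group of order 6 can occur. The version arXiv:0808.1775 excludes it, by passing to a subgroup of finite index whose edge groups over that edge are all taken to have order 6. That step fails because $\Z/6$ is not normal in $SL(2,3)$. In our example, the preimage of $\Z/6$ under the retraction onto $SL(2,3)$ is $(\Z/3\times\Delta)*_{\Z/2}\Delta$, which is one of the groups realised in \cite{Hi}.

\end{document}
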